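\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Light right-handed neutrinos in a 3-3-1 model broken at a high scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the 3-3-1 model with right-handed neutrinos, the usual dimension-five operators make the ratio of sterile to active masses grow as the square of the 3-3-1 scale, which must now exceed 10~TeV. We show that a softly broken discrete symmetry removes this growth, to all orders in perturbation theory and with no new fields. With a $Z_4$ symmetry, one operator generates all six masses. The sterile spectrum is then a rescaled copy of the active one, and a single mixing angle fixes the rescaling through a quantity that we compute at one loop. With a second symmetry, which requires another Higgs doublet near the weak scale, the sterile neutrinos lie at or below the eV scale and their mixing is free.
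\end{abstract}
\maketitle

\section{Introduction}

Oscillation experiments have measured two neutrino mass splittings and three mixing angles~\cite{nufit}. They do not tell us where the masses come from, nor whether right-handed neutrinos exist. For left-handed neutrinos, the Weinberg operator~\cite{weinberg} gives small masses of order $v^2/\Lambda$, with $v=246$~GeV and $\Lambda$ a large scale. The standard gauge symmetry offers no such protection to a right-handed neutrino.

The situation is better in the 3-3-1 model with right-handed neutrinos~\cite{model}, where both chiralities share a triplet. Dias, Pires and Rodrigues da Silva~\cite{DPR} showed that three dimension-five operators give
\begin{equation}
M_L\sim\frac{v_\eta^2}{\Lambda},\qquad M_D\sim\frac{v_\eta w}{\Lambda},\qquad M_R\sim\frac{w^2}{\Lambda},
\label{old}
\end{equation}
where $v_\eta$ is an electroweak vacuum expectation value (VEV) and $w$ breaks the 3-3-1 symmetry. For $w=1$~TeV they found three sterile neutrinos near 1~eV.

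This conclusion needs a low $w$. The collider limit $m_{Z'}\gtrsim4$~TeV (see Ref.~\cite{dirac}) now implies $w\gtrsim10$~TeV, hence $M_R/M_L\gtrsim10^3$. Later work, including the most recent, has kept the ratio $w^2/v_\eta^2$ and moved the sterile states to the keV range or above~\cite{CDP,dutra,OCDP}. Other constructions choose the VEVs of a sextet small by hand~\cite{ky}, or make the neutrinos Dirac particles, with no separate sterile masses~\cite{dirac}. In the two-triplet version, loops give $M_R=-M_L$, but only as a small correction to a tree-level Dirac mass~\cite{DLS}.

In this letter we replace Eq.~(\ref{old}) by mass matrices in which $M_R/M_L$ contains no power of $w$, for any $v\ll w\ll\Lambda$. The scalar potential admits two soft terms that can break a discrete symmetry, and each leads to a mechanism. The first reduces the 21 complex couplings of Ref.~\cite{DPR} to six, plus one soft mass, and predicts a relation between the sterile masses and their mixing. The second reproduces at high $w$ the mass matrices that Ref.~\cite{DPR} obtains at 1~TeV. To our knowledge, neither result has been obtained before.

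\section{The model}

The gauge group is $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$, and the fields are those of Ref.~\cite{DPR}. The leptons are
\begin{equation}
L_a=(\nu_a,\,e_a,\,N_a)^T_L\sim(1,3,-1/3)
\end{equation}
and $e_{aR}\sim(1,1,-1)$, with $a=1,2,3$ and $N_a=(\nu_{aR})^c$. The left-handed quarks form $Q_{iL}\sim(3,\bar3,0)$, $i=1,2$, and $Q_{3L}\sim(3,3,1/3)$. The right-handed ones are $u_{aR},u'_{3R}\sim(3,1,2/3)$ and $d_{aR},d'_{iR}\sim(3,1,-1/3)$.

The scalars are $\eta,\chi\sim(1,3,-1/3)$ and $\rho\sim(1,3,2/3)$. A gauge rotation brings a neutral vacuum to the form
\begin{align}
\sqrt2\langle\eta\rangle&=(v_\eta,0,u)^T,\qquad \sqrt2\langle\rho\rangle=(0,v_\rho,0)^T,\nonumber\\
\sqrt2\langle\chi\rangle&=(0,0,w)^T.
\label{vev}
\end{align}
We take $v_\eta\sim v_\rho$, $v^2=v_\eta^2+v_\rho^2$ and $u,v\ll w$. The new gauge bosons are $V^\pm$, $U^0$, $U^{0\dagger}$ and $Z'$, with
\begin{equation}
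m_U^2\simeq m_V^2\simeq\frac{g^2w^2}{4},\qquad \frac{m_{Z'}^2}{m_U^2}\simeq\frac{4c_W^2}{4c_W^2-1}.
\label{gauge}
\end{equation}

The charged fermions get their masses from the usual couplings
\begin{align}
{\cal L}^Y={}&\lambda^1_{ij}\bar Q_{iL}\chi^*d'_{jR}+\lambda^2\bar Q_{3L}\chi u'_{3R}+\lambda^3_{ia}\bar Q_{iL}\eta^*d_{aR}\nonumber\\
&+\lambda^4_a\bar Q_{3L}\eta u_{aR}+\lambda^5_{ia}\bar Q_{iL}\rho^*u_{aR}+\lambda^6_a\bar Q_{3L}\rho d_{aR}\nonumber\\
&+G_{ab}\bar L_a\rho\,e_{bR}+{\rm H.c.}
\label{yuk}
\end{align}
They conserve the charge
\begin{align}
&q(\chi)=q(e_R)=q(Q_i)=q(d_R)=1,\nonumber\\
&q(\rho)=q(u'_R)=-1,\qquad q(d'_R)=2,
\end{align}
with $q=0$ for the other fields. We consider two discrete symmetries.

In case I, each field is multiplied by $i^q$. This $Z_4$ is a square root of the $Z_2$ imposed on leptons and scalars in Ref.~\cite{CDP}.

In case II, the generators are $P=(-1)^q$ and
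\begin{align}
P':\quad&L\to iL,\qquad e_R\to-ie_R,\nonumber\\
&(\rho,Q_i,d_R,d'_R)\to-(\rho,Q_i,d_R,d'_R).
\end{align}

In both cases Eq.~(\ref{yuk}) is the most general Yukawa Lagrangian. In particular, the Dirac term $L_a\cdot L_b\times\rho$ is forbidden. The potential, with all soft terms included and its couplings taken real, is
\begin{align}
V={}&V_0+\lambda_7|\chi^\dagger\eta|^2+\lambda_8|\chi^\dagger\rho|^2+\lambda_9|\eta^\dagger\rho|^2\nonumber\\
&+\Big[\lambda_{10}(\chi^\dagger\eta)^2-\frac{f}{\sqrt2}\,\eta\cdot\rho\times\chi-\mu^2\chi^\dagger\eta+{\rm H.c.}\Big],
\label{pot}
\end{align}
where $V_0$ is a quadratic polynomial in $\eta^\dagger\eta$, $\rho^\dagger\rho$ and $\chi^\dagger\chi$. In case I, $\lambda_{10}=0$ and only $\mu^2$ breaks the symmetry. In case II, $\mu^2$ breaks $P$ and $f$ breaks $P'$. We assume that there is no other explicit breaking, so that physics at $\Lambda$ violates the symmetry only through positive powers of these parameters. Small values for them are natural in the sense of 't~Hooft~\cite{thooft}.

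With $\Pi=\partial V_0/\partial(\eta^\dagger\eta)$, the minimum conditions for $v_\eta$ and $u$ are
\begin{equation}
\Pi v_\eta=\tfrac12fv_\rho w,\qquad \big[\Pi+(\tfrac12\lambda_7+\lambda_{10})w^2\big]u=\mu^2w.
\end{equation}
Therefore
\begin{equation}
u=\frac{2\mu^2}{(\lambda_7+2\lambda_{10})w+fv_\rho/v_\eta}.
\label{u}
\end{equation}
We take the denominator positive and of order $w$. Then $u\sim\mu^2/w$ is the induced VEV of a heavy field, and no Goldstone boson comes with it.

Note that $u$ is a singlet of the standard gauge group. It mixes $W$ with $V$, and $Z$ with $U^0$, through entries proportional to $uv_\eta$. Eliminating the heavy states replaces $v^2$ by $v^2-u^2v_\eta^2/w^2$ in both $m_W^2$ and $m_Z^2$. Their ratio is unchanged at this order, so we do not impose the bound $u\lesssim1.4$~GeV quoted in Ref.~\cite{OCDP}.

\section{Neutrino masses}

We begin with case I. We take $f\sim w$, so that the only light scalar is the standard doublet $H$. In two-component notation, the dimension-five operators with two lepton triplets are
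\begin{equation}
(\eta^\dagger L)(\eta^\dagger L),\quad(\chi^\dagger L)(\eta^\dagger L),\quad(\chi^\dagger L)(\chi^\dagger L).
\label{three}
\end{equation}
Their charges are $q=0,-1,-2$, so the $Z_4$ leaves only
\begin{equation}
-{\cal L}_5=\frac{F_{ab}}{\Lambda}(\eta^\dagger L_a)(\eta^\dagger L_b)+{\rm H.c.},
\label{op5}
\end{equation}
with $F$ symmetric. It can arise, for instance, from the exchange of heavy singlet fermions with $q=0$.

We write the mass terms as $-{\cal L}=\frac12n^T{\cal M}n+{\rm H.c.}$, with $n=(\nu_a,N_a)$. Our first result is
\begin{align}
{\cal M}&=\begin{pmatrix}M_L&M_D\\M_D^T&M_R\end{pmatrix}=\frac1\Lambda\,K\otimes F,\nonumber\\
K&=\begin{pmatrix}z_Lv_\eta^2&z_Duv_\eta\\z_Duv_\eta&z_Ru^2\end{pmatrix}.
\label{main}
\end{align}
The numbers $z_{L,D,R}$ equal one at tree level and, for fixed $f/w$, depend on $w$ only logarithmically at any loop order. The neglected terms are of relative order $w/\Lambda$, $(u^2+v^2)/w^2$ and $G_{\tau\tau}^2\ln(\Lambda/v)/16\pi^2\lesssim10^{-4}$.

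At tree level, Eq.~(\ref{main}) follows from $\langle\eta\rangle^\dagger L=(v_\eta\nu+uN)/\sqrt2$. We must show that loops of particles with mass of order $w$ do not bring back Eq.~(\ref{old}).

First, the renormalizable Lagrangian is invariant under a common rephasing of $L$ and $e_R$. Every neutrino mass term thus needs a nonrenormalizable vertex, and at order $1/\Lambda$ it is linear in $F$. For $G=0$, the family symmetry $U(3)$ of the $L_a$ is broken only by $F$. Each block of ${\cal M}$ must transform as $F$ does, and is therefore a multiple of it.

Second, for $\mu=0$ the renormalizable Lagrangian and Eq.~(\ref{op5}) conserve $q$ itself. As is done for lepton number in this model~\cite{chang}, we combine it with gauge generators:
\begin{equation}
S=-\frac{2}{\sqrt3}T_8-X-q.
\end{equation}
On the components of $L$, $\eta$ and $\rho$ this gives $S=(0,0,1)$, and on those of $\chi$ it gives $(-1,-1,0)$. So $S$ is not broken by $v_\eta$, $v_\rho$ or $w$, and among the leptons only $N$ carries it. For $\mu\neq0$ it remains formally conserved if we assign $S=-1$ to $\mu^2$.

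Now integrate out the heavy particles. With $\ell$ the lepton doublet, the result is
\begin{equation}
-{\cal L}_{\rm eff}=\kappa(H^\dagger\ell)^2+y(H^\dagger\ell)N+\tfrac12M_RNN+{\rm H.c.}
\label{eft}
\end{equation}
The heavy masses stay of order $w$ as $\mu\to0$, so the coefficients are power series in $\mu^2$ and its conjugate. Conservation of $S$ requires one factor $\mu^2$ in $y$ and two in $M_R$. By dimensional analysis, and up to logarithms,
\begin{equation}
\kappa\sim\frac F\Lambda,\qquad y\sim\frac{F\mu^2}{\Lambda w},\qquad M_R\sim\frac{F\mu^4}{\Lambda w^2}.
\end{equation}
Loops of light fields obey the same selection rule. Since $\mu^2/w\sim u$, this proves Eq.~(\ref{main}). Operators of higher dimension conserve $S$ only modulo 4. This still requires one soft insertion in $y$ and two in $M_R$, so their effect is suppressed by $w/\Lambda$.

Thus $u$ has taken the place of $w$. The pattern $(v^2,uv,u^2)/\Lambda$ is familiar from models with extra singlet scalars~\cite{singlets}, and $M_R\propto M_L$ was found, without mixing, in Ref.~\cite{CDP}. Here the gauge symmetry ties all three blocks together, so that $\det K=0$ at tree level. The same degeneracy was noticed for the operator $(\chi^\dagger L)^2$ in Ref.~\cite{DLS}.

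The three remaining masses come from loops, much as in the seesaw models of Ref.~\cite{loops}. We measure the effect by
\begin{equation}
\delta\equiv-\frac{\det K}{K_{12}^2}=1-\frac{z_Lz_R}{z_D^2}.
\label{defdelta}
\end{equation}
To compute it, put $\hat v^2=v_\eta^2+u^2$ and $\tan\alpha=u/v_\eta$, and align the basis with $\langle\eta\rangle$:
\begin{align}
\psi_\parallel&=\cos\alpha\,\nu+\sin\alpha\,N,\nonumber\\
\psi_\perp&=-\sin\alpha\,\nu+\cos\alpha\,N,\nonumber\\
\eta_\perp&=-\sin\alpha\,\eta_1+\cos\alpha\,\eta_3\equiv(R+iI)/\sqrt2.
\end{align}
At tree level the only nonzero entry is $K_{\parallel\parallel}=\hat v^2$. At one loop, therefore, $\det K=\hat v^2K_{\perp\perp}$ and
\begin{equation}
\delta=-\frac{4K_{\perp\perp}}{\hat v^2\sin^22\alpha}.
\end{equation}
Shifts of the VEVs and wave-function mixing affect $K_{\perp\perp}$ only at second order. In the Landau gauge there is no scalar-vector propagator, and two diagrams remain.

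In the first, the two fields $\eta_\perp^*$ in Eq.~(\ref{op5}) are joined. It contributes $\langle R^2\rangle-\langle I^2\rangle$ to $K_{\perp\perp}$, where for real scalars with mass matrix $M_S^2$
\begin{equation}
\langle\phi_j\phi_k\rangle=\frac1{16\pi^2}\big[M_S^2(\ln M_S^2+{\rm const})\big]_{jk}.
\end{equation}
The divergent constant cancels, because for $\lambda_{10}=0$ the potential has no $\eta_\perp^2$ term and so $(M_S^2)_{RR}=(M_S^2)_{II}$.

In the second, a gauge boson is exchanged across the tree-level mass insertion. A boson of mass $m$ and coupling matrix $t$ shifts a small Majorana mass matrix by
\begin{equation}
\frac{3}{16\pi^2}\,t^T{\cal M}\,t\,(\ln m^2+{\rm const}).
\end{equation}
Only the fields $\hat W^4$ and $\hat W^5$ of the aligned basis connect $\psi_\perp$ to $\psi_\parallel$, with couplings $g/2$ and $-ig/2$. They enter with opposite signs, and the constant cancels again. With $M_G^2$ the gauge boson mass matrix, the sum is finite:
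\begin{align}
\delta=\frac{-1}{4\pi^2\sin^22\alpha}\Big\{&\frac{3g^2}{4}\big[(\ln M_G^2)_{\hat4\hat4}-(\ln M_G^2)_{\hat5\hat5}\big]\nonumber\\
+\frac1{\hat v^2}\big[(M_S^2&\ln M_S^2)_{RR}-(M_S^2\ln M_S^2)_{II}\big]\Big\}.
\label{oneloop}
\end{align}

Let us evaluate this for $u,v\ll w$. Undoing the rotation gives $\hat W^5=W^5$ and $\hat W^4=\cos2\alpha\,W^4-\sin2\alpha\,W^d$, where
\begin{equation}
W^d=\frac{W^3+\sqrt3W^8}{2}=\frac{Z+\sqrt{4c_W^2-1}\,Z'}{2c_W}.
\end{equation}
Since $W^4$ and $W^5$ both have mass $m_U$, the first bracket in Eq.~(\ref{oneloop}) is
\begin{equation}
\frac{\sin^22\alpha}{4c_W^2}\Big[\ln\frac{m_Z^2}{m_U^2}+(4c_W^2-1)\ln\frac{m_{Z'}^2}{m_U^2}\Big].
\end{equation}
By Eq.~(\ref{gauge}), the last term equals $0.82$ for $s_W^2=0.231$.

In the second bracket we may measure the masses inside the logarithms in units of $w$. The Goldstone bosons give zero. The Higgs boson enters $R$ with coefficient $-\sin\alpha\,v_\eta/v$. The heavy scalars contribute to $\langle\eta_1^2\rangle$, $\langle\eta_1\eta_3\rangle$ and $\langle\eta_3^2\rangle$ terms of order $v^2$, $uv$ and $u^2$, by hypercharge and $S$ conservation. Each of these adds a constant to $\delta$. We obtain
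\begin{align}
16\pi^2\delta={}&\frac{3m_Z^2}{v^2}\Big(\ln\frac{m_U^2}{m_Z^2}-0.82\Big)\nonumber\\
&+\frac{m_h^2}{v^2}\ln\frac{w^2}{m_h^2}+c_S.
\label{delta}
\end{align}
The constant $c_S$ is of the order of the scalar couplings and has no large logarithm. For a given potential it is fixed by Eq.~(\ref{oneloop}). The logarithmic terms depend neither on $u$ nor on the unknown couplings. For $w=10$~TeV we find $\delta\simeq0.03+0.006\,c_S$.

As a check, we use the known one-loop running of the couplings in Eq.~(\ref{eft})~\cite{rge}. With a dot denoting $16\pi^2d/d\ln Q$ and lepton Yukawa couplings neglected,
\begin{align}
\dot\kappa&=(6y_t^2-3g^2+4\lambda)\kappa,\qquad\dot M_R=0,\nonumber\\
\dot y&=(3y_t^2-\tfrac94g^2-\tfrac34g'^2)y,
\end{align}
where $m_h^2=2\lambda v^2$. The top coupling drops out of $1-\delta\propto\kappa M_R/y^2$. Starting from $\delta=0$ at $Q=w$,
\begin{equation}
\ln(1-\delta)=-\int_{m_t}^{w}\frac{dQ}{Q}\,\frac{\frac32(g^2+g'^2)+4\lambda}{16\pi^2}.
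\label{resum}
\end{equation}
The numerator equals $2(3m_Z^2+m_h^2)/v^2$, in agreement with the coefficient of $\ln w$ in Eq.~(\ref{delta}).

Equation~(\ref{resum}) also sums the leading logarithms. Its gauge part integrates to
\begin{equation}
-\frac9{38}\ln\frac{g^2(m_t)}{g^2(w)}-\frac9{82}\ln\frac{g'^2(w)}{g'^2(m_t)},
\end{equation}
which is $-0.076$ for $w=10^9$~GeV. Since $0<\lambda<0.13$ over this range~\cite{buttazzo}, we get $0.07<\delta<0.12$ in this approximation. From now on we take $\delta>0$, as holds whenever the logarithms dominate $c_S$.

We can now diagonalize ${\cal M}$ in closed form. The matrix $K$ is real if we neglect the quark CP phases, which do not enter at one loop. Let $U$ be the unitary matrix for which $U^TFU$ is diagonal, and let a rotation by $|\theta|\le\pi/4$ bring $K$ to ${\rm diag}(k_a,k_s)$. Up to Majorana phases,
\begin{equation}
U^{(6)}=\begin{pmatrix}\cos\theta\,U&\sin\theta\,U\\-\sin\theta\,U&\cos\theta\,U\end{pmatrix},
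\label{mix}
\end{equation}
with $|\tan\theta|\simeq\min(u/v_\eta,v_\eta/u)$. The eigenvalues of $K$ have opposite signs, and with $r=-k_s/k_a$ the masses obey
\begin{equation}
m_{i+3}=r\,m_i,\qquad i=1,2,3.
\label{copy}
\end{equation}
Inserting $\det K=k_ak_s$ and $K_{12}=\frac12(k_s-k_a)\sin2\theta$ in Eq.~(\ref{defdelta}) gives
\begin{equation}
\sin^22\theta=\frac{4r}{\delta\,(1+r)^2}.
\label{sumrule}
\end{equation}

The choice $F=(\Lambda/k_a)U^*{\rm diag}(m_i)U^\dagger$ reproduces the measured splittings and angles, including $\theta_{13}$ and the CP phase, up to $O(\theta^2)$ terms in the oscillation probabilities. Given the active parameters and $\delta$, the angle $\theta$ then fixes three sterile masses and nine active-sterile mixing elements.

For small $\theta$ there are two regimes. If $u\ll v_\eta$, then
\begin{equation}
m_{i+3}\simeq\delta\,\theta^2m_i.
\end{equation}
The sterile neutrinos are lighter than their active partners. This needs no coincidence of scales, since any sufficiently small $\mu^2$ makes them light and weakly mixed.

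If $u\gg v_\eta$, it is the active masses that are radiative, and
\begin{equation}
m_{i+3}\simeq\frac{m_i}{\delta\,\theta^2}.
\end{equation}
As an illustration of the scales, take $w=10^9$~GeV, $\delta=0.1$, $\theta=0.1$ and $m_{1,2,3}=(1,\,8.7,\,50)$~meV. Then $m_{4,5,6}\simeq(1,\,9,\,50)$~eV, with $\Lambda\sim10^{14}$~GeV. For the same $w$ and $\Lambda$, Eq.~(\ref{old}) gives $M_R\sim10$~TeV.

The second regime can be tested in neutrinoless double beta decay. When all six masses are far below 100~MeV, the rate is governed by $m_{\beta\beta}=|(M_L)_{ee}|$. Using $K_{11}=k_a\cos^2\theta+k_s\sin^2\theta$,
\begin{equation}
\frac{m_{\beta\beta}}{|\sum_{i\le3}U_{ei}^2m_i|}=|\cos^2\theta-r\sin^2\theta|\simeq\frac1\delta-1.
\end{equation}
The enhancement does not disappear as $\theta$ decreases. For normal ordering with $m_1=0$ the denominator is $1.5$--$3.7$~meV~\cite{nufit}, so $\delta=0.1$ gives $m_{\beta\beta}\simeq14$--$33$~meV. For inverted ordering it is at least 18~meV, and the same $\delta$ gives $m_{\beta\beta}\gtrsim160$~meV, above the KamLAND-Zen limit of 28--122~meV~\cite{kz}.

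In case I the sterile masses vanish with $u$. We may ask instead for $M_R\sim M_L$ at $u=0$. There is only one pair of leading operators for which the ratio $M_R/M_L$ is then free of both $w$ and $\Lambda$.

To see this, regard the VEVs as complex, and consider an operator made of two $L$'s and any number of scalars, divided by the appropriate power of $\Lambda$. Invariance under diagonal $SU(3)_L$ transformations requires the three triplet components to appear the same net number of times. The possible contributions are thus
\begin{equation}
M_L\propto v_\eta^{n-2}(v_\rho w)^n,\qquad M_R\propto(v_\eta v_\rho)^{n'}w^{n'-2},
\end{equation}
times squared moduli of the VEVs. Here $n,n'$ are integers, and a negative power stands for a power of the conjugate. All these monomials are realized by products of $\eta^\dagger L$, $\chi^\dagger L$, $L\cdot\rho\times\chi$, $L\cdot\eta\times\rho$ and $\eta\cdot\rho\times\chi$ or its conjugate. A symmetry acting by family-independent phases cannot forbid such a monomial while allowing its product with moduli, so the monomials are the leading terms.

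The two must have the same power of $w$ and the same total degree:
\begin{equation}
|n|=|n'-2|,\qquad|n-2|+|n|=2|n'|.
\end{equation}
For $n=n'-2$ the second condition gives $n'=3/2$, which is not an integer. For $n=2-n'$ it gives $|n'-2|=|n'|$. Hence $n=n'=1$, and both operators have dimension six.

The symmetry of case II selects this pair. The generator $P'$ forbids all of Eq.~(\ref{three}), and the first terms appear at order $1/\Lambda^2$:
\begin{align}
-\Lambda^2{\cal L}_6={}&\sqrt2\,C_{ab}(\eta^\dagger L_a)(L_b\cdot\rho\times\chi)\nonumber\\
&+\sqrt2\,D_{ab}(\chi^\dagger L_a)(L_b\cdot\eta\times\rho)\nonumber\\
&+fC'_{ab}(\eta^\dagger L_a)(\eta^\dagger L_b)\nonumber\\
&+fD'_{ab}(\chi^\dagger L_a)(\chi^\dagger L_b)+{\rm H.c.}
\label{op6}
\end{align}
We have omitted terms containing $L_a\times L_b$, which only add to $M_D$ an antisymmetric piece of the size found below. The first two operators can be generated by the quartic sextet couplings written in Ref.~\cite{CDP}. There they were negligible next to trilinear couplings of order $\Lambda$, which $P'$ reduces to order $f$.

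The parameter $f$ also fixes the pseudoscalar mass of the second doublet, $m_A^2\simeq fwv^2/(2v_\eta v_\rho)$, and we now take $m_A\ll w$. In the vacuum of Eq.~(\ref{vev}), $\rho\times\chi=\frac12v_\rho w(1,0,0)$ and $\eta\times\rho=\frac12v_\rho(-u,0,v_\eta)$. The $C'$ term is suppressed by $m_A^2/w^2$, and with $m_0=v_\eta v_\rho w/\Lambda^2$ the others give
\begin{align}
M_L&=m_0C_S,\qquad M_D=m_0\frac{u}{2v_\eta}(C-D)^T,\nonumber\\
M_R&=m_0\Big(D_S+\frac{2m_A^2}{v^2}D'\Big),
\label{caseII}
\end{align}
where $C_S$ and $D_S$ are the symmetric parts. The scale $w$ appears only in the common factor $m_0$, which is set by the active masses.

These sizes are again stable to all orders, up to logarithms. Every mass term carries at least $1/\Lambda^2$. Below $w$, the bilinears $\ell\ell$, $\ell N$ and $NN$ are odd under $P'$, and must come with either $f$ or the doublet $H_\rho$ contained in $\rho$. The bilinear $\ell N$ is also odd under $(-1)^S$, which is $P$ times a gauge transformation, and so it needs $\mu^2$. By gauge invariance and dimensional analysis, the largest terms are $1/\Lambda^2$ times
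\begin{equation}
w\,\ell\ell H_\eta^\dagger H_\rho,\quad w\,NNH_\eta H_\rho,\quad fw^2NN,\quad\mu^2\ell NH_\rho.
\end{equation}
These are the four terms of Eq.~(\ref{caseII}). An operator like the second was used in a two-doublet model in Ref.~\cite{batell}, to place the heavy states of a seesaw below the weak scale. Here the triplet structure gives it the same suppression as the active masses.

For $m_0=0.05$~eV and couplings of order one, $M_R$ ranges from about $0.1$~eV to 2~eV as $m_A$ goes from the weak scale to 1~TeV. Moreover, for $u\neq0$ any $6\times6$ mass matrix is obtained from
\begin{align}
C&=\frac{M_L}{m_0},\qquad D=C-\frac{2v_\eta}{u}\frac{M_D^T}{m_0},\nonumber\\
D'&=\frac{v^2}{2m_A^2}\Big(\frac{M_R}{m_0}-D_S\Big).
\end{align}
In the texture of Ref.~\cite{DPR}, the largest entries of $M_L$, $M_D$ and $M_R$ are $0.064$, $0.167$ and $1.7$~eV. Taking $m_0=0.1$~eV, $u=4v_\eta$ and $m_A=1$~TeV, we recover it with $|C_{ab}|\le0.64$, $|D_{ab}|\le1.5$ and $|D'_{ab}|\le0.6$. For $v_\eta=v_\rho$ this requires $\Lambda^2\simeq w\times3\times10^{14}$~GeV, so the same couplings serve for every $w\ll10^{14}$~GeV.

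Finally, we comment on cosmology, at the level of estimates. Three light species that were once in equilibrium add at least $3(10.75/106.75)^{4/3}=0.14$ to $N_{\rm eff}$, if only standard particles dilute them. This is disfavored by the recent value $N_{\rm eff}=2.99\pm0.07$~\cite{GH}. Heavy boson exchange produces $N$ at a rate of order $T^5/w^4$, which is below the expansion rate $17\,T^2/M_{\rm Pl}$ for
\begin{equation}
T\lesssim2~{\rm TeV}\left(\frac{w}{10^7~{\rm GeV}}\right)^{4/3}.
\end{equation}
Reheating above the weak scale without thermalizing the $N_a$ thus calls for $w\gtrsim10^7$~GeV. There Eq.~(\ref{old}) gives $M_R/M_L\gtrsim10^9$, while both of our mechanisms keep the $N_a$ light.

Production by oscillations is absent in case II with $\mu=0$, and vanishes in case I as $u\to0$. With eV masses and mixing near $0.1$, however, the usual conflict with standard cosmology remains. For this reason, and given the negative search by MicroBooNE~\cite{microboone}, we do not claim an explanation of the LSND result.

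\section{Conclusions}

We have shown that light right-handed neutrinos do not require a low 3-3-1 scale. With the original fields and a softly broken discrete symmetry, the ratio $M_R/M_L\sim w^2/v_\eta^2$ is replaced by $u^2/v_\eta^2$ in case I, and by a number of order $1+m_A^2/v^2$ in case II. Both statements hold to all orders in perturbation theory, up to logarithms.

Case I is also predictive. A single operator gives the mixing matrix of Eq.~(\ref{mix}), the replicated spectrum of Eq.~(\ref{copy}) and the relation of Eq.~(\ref{sumrule}), whose coefficient is finite and calculable. Case II leaves the mixing free, and links sterile masses at or below an eV to a second Higgs doublet at or below about a TeV.

The small soft parameters are stable under loops, but we have not explained their values. As in earlier work, the hierarchy $v\ll w$ must be tuned, for one doublet in case I and for two in case II. A full treatment of the laboratory and cosmological limits at sizable mixing remains to be done.

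\end{document}
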